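\documentclass{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmrk}[thm]{Remark}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dive}{\mathrm{div}\,}
\newcommand{\sh}{\mathcal{H}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}

\title{Sharp Wall Costs Beyond the Jin-Kohn Entropy for Aviles-Giga and Nematic-Isotropic Energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:} We study the $\e\to0$ asymptotics of
\[
\frac12\int_\Omega\left(\frac1\e W(u)+\e|\nabla u|^2+L(\dive u)^2\right)dx,\qquad u:\Omega\subset\R^2\to\R^2,\quad 0<L\le\infty .
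\]
For $W(u)=|1-|u|^2|^p$ with $p<2$, a conjecture going back to Ambrosio, De Lellis and Mantegazza predicts that one-dimensional profiles give the cost of walls. We prove this for all jump angles and all $p$ in an interval $(p_0,2)$. We also prove the lower bound conjectured by Golovaty, Novack, Sternberg and Venkatraman for a family of potentials vanishing on the unit circle and at the origin. For these potentials, this identifies the $\Gamma$-limit of the nematic-isotropic model on fields of bounded variation. Large jumps are treated with an entropy built from a holomorphic function. All other jumps are treated with entropies that depend on the position relative to a center, which is selected variationally on each line crossing the wall.

\section{Introduction}

This article concerns the cost of a wall for a planar order parameter that prefers unit length and pays heavily for divergence. Given a bounded domain $\Omega\subset\R^2$ and a radial potential $W\ge0$, let
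\begin{equation}\label{energy}
E_\e(u)=\frac12\int_\Omega\left(\frac1\e W(u)+\e|\nabla u|^2+L(\dive u)^2\right)dx,\qquad u\in H^1(\Omega;\R^2).
\end{equation}
We allow $L=\infty$, in which case the last term is replaced by the constraint $\dive u=0$. As $\e\to0$, fields of bounded energy develop walls. Across a wall the normal component $z=u\cdot\nu$ is continuous and the tangential component changes sign. The best one-dimensional resolution of a wall costs
\begin{equation}\label{K}
K(z)=\int_{-\sqrt{1-z^2}}^{\sqrt{1-z^2}}\sqrt{W(s,z)}\,ds
\end{equation}
per unit length. The question is whether a two-dimensional pattern can do better.

For the Ginzburg-Landau potential $(1-|u|^2)^2$ it cannot. This follows from the entropy of Jin and Kohn \cite{JK}; see \cite{ADM,AG} for $L=\infty$ and \cite{GSV} for finite $L$. The underlying identity uses the exact form of the potential, and its failure for other potentials is the obstacle in two conjectures.

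The first concerns
\[
W_p(u)=\big|1-|u|^2\big|^p .
\]
Ambrosio, De Lellis and Mantegazza \cite{ADM} showed that microstructure can beat the one-dimensional profile when $p>2$. The conjecture that \eqref{K} is the true cost for $p<2$ goes back to their paper; see the account in \cite[Section 3.1]{GNSV}.

The second is due to Golovaty, Novack, Sternberg and Venkatraman \cite{GNSV}. They model tactoids in liquid crystals by \eqref{energy}, with $W$ vanishing exactly on $\mathbb S^1\cup\{0\}$ and satisfying
\begin{equation}\label{hat}
\min\big(|u|^2,|1-|u|^2|\big)\le C\sqrt{W(u)} .
\end{equation}
On $(BV\cap H_{\rm div})(\Omega;\mathbb S^1\cup\{0\})$ they propose the $\Gamma$-limit
\begin{equation}\label{E0}
E_0(u)=\frac L2\int_\Omega(\dive u)^2dx+\frac{K(0)}2\,\mathrm{Per}_\Omega(\{|u|=1\})+\int_{J_u\cap\{|u|=1\}}K(u\cdot\nu)\,d\sh^1 .
\end{equation}
They give the upper bound and conjecture the lower bound.

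Entropies for more general potentials have been studied by Ignat and Merlet \cite{IM1,IM2}, Ignat and Monteil \cite{IMon}, and Ignat and Moser \cite{IMos}. The last of these works is the closest to ours. It proves one-dimensional optimality for $W_p$, $0<p<2$, in the case $z=0$ and among competitors with $|u|\le1$. It also treats $z=0$ for the potentials $|u|^{4n}(1-|u|^{2m})^2$. We know of no radial potential in the literature, other than the Ginzburg-Landau one, for which the cost of every wall has been computed.

Our main results are stated in Section \ref{sec2}. Theorem \ref{main1} proves the first conjecture, for walls of every angle, when $p$ lies in an interval $(p_0,2)$. Theorem \ref{main2} proves the second conjecture for potentials obtained from these by opening a logarithmic well at the origin. Neither conjecture is settled here in its full generality: the number $p_0$ comes from a compactness argument, and the Chern-Simons-Higgs potential, which is the prototype in \cite{GNSV}, is not covered.

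In Section \ref{sec2} we also describe the method. We let the entropy depend on $u$ and on the signed distance to a center. On each line crossing the wall, the center is chosen to maximize the flux of the entropy through that line. Its motion along the wall then produces no error, however irregular that motion is. What remains is an inequality for functions of one variable subject to a centering condition. Removing a bad mode by centering is in the spirit of Hersch \cite{He}. The use of a shift together with a sharp weighted Poincar\'e inequality recalls the work of Kang and Vasseur \cite{KV} on viscous shocks.

Section \ref{sec3} treats small $z$, where no center is needed. Section \ref{sec4} treats all other $z$. There the main difficulty is that $K$ is not convex, so a wall may gain energy by letting its normal component oscillate. The price of such oscillations is paid far from the wall. We recover it by using an auxiliary entropy with opposite signs on the two sides of the center. The estimates near the isotropic well are given in the appendix.

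\section{Sharp lower bounds through centered entropies}\label{sec2}

\subsection{The main results}

\begin{thm}\label{main1}
There exists $p_0<2$ with the following property. Let $p\in(p_0,2)$, $W=W_p$ and $L\in(0,\infty]$. If $u\in(BV\cap H_{\rm div})(\Omega;\mathbb S^1)$ and $u_\e\to u$ in $L^2$, then
\[
\liminf_{\e\to0}E_\e(u_\e)\ge\frac L2\int_\Omega(\dive u)^2dx+c_p\int_{J_u}|u_+-u_-|^{p+1}d\sh^1,
\]
where $c_p=2^{-p-1}\int_{-1}^1(1-s^2)^{p/2}ds$.
\end{thm}

\begin{thm}\label{main2}
There exist $p_0<2$ and $r_*>0$ with the following property. Let $p\in(p_0,2)$. Let $\psi\ge0$ be smooth on $(0,\infty)$, equal to $\log\log(1/r)$ for small $r$, and equal to zero for $r\ge r_*$. For every sufficiently small $\alpha>0$, the potential
\begin{equation}\label{well}
W(u)=e^{-2\alpha\psi(|u|)}\max\{W_p(u),W_2(u)\},\qquad W(0)=0,
\end{equation}
satisfies the conjecture of \cite{GNSV}. That is, for every $L\in(0,\infty]$, every $u\in(BV\cap H_{\rm div})(\Omega;\mathbb S^1\cup\{0\})$ and every sequence $u_\e\to u$ in $L^2$,
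\[
\liminf_{\e\to0}E_\e(u_\e)\ge E_0(u).
\]
\end{thm}

\begin{rmrk}\upshape
The density in Theorem \ref{main1} equals \eqref{K}, so it is attained on every straight wall. For recovery sequences built from one-dimensional profiles along general jump sets, see \cite{CD,Pol}. The potential \eqref{well} is continuous, vanishes exactly on $\mathbb S^1\cup\{0\}$ and satisfies \eqref{hat}; the maximum serves only to give the growth required by \eqref{hat}. For such potentials and $L<\infty$, \cite[Theorem 3.1]{GNSV} provides, for each $u$ as above, a sequence $u_\e\to u$ with $\limsup E_\e(u_\e)=E_0(u)$. Together with Theorem \ref{main2}, this identifies $E_0$ as the $\Gamma$-limit on that class.
\end{rmrk}

\subsection{Entropies and centered entropies}

We use coordinates $(x,t)$ in which the wall is $\{x=0\}$, and we work with the rotated field $m=(s,q):=(-u_2,u_1)$. Thus $\dive u=q_x-s_t$. After a reflection and a change of sign, the states on the two sides are
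\[
m^\pm=(\pm b,z),\qquad z\in[0,1),\quad b=\sqrt{1-z^2}.
\]
Throughout we write
\[
\rho=1-|m|^2,\qquad\eta=q-z,\qquad\zeta=s+iq .
\]
For a vector field $\Phi$, the symmetric part of $\nabla_m\Phi$ is denoted by $\se(\Phi)$. For matrices, $|\cdot|$ is the Euclidean norm and $\|\cdot\|$ the operator norm. A field with $\se(\Phi)=0$ is called rigid. For a scalar function $\Theta(m)$ we put $[\Theta]=(\Theta_q,-\Theta_s)$. Then
\begin{equation}\label{AB}
\se([\Theta])=\begin{pmatrix}A&B\\B&-A\end{pmatrix},\qquad A-iB=2i\,\Theta_{\zeta\zeta}=:\M\Theta,\qquad\|\se([\Theta])\|=|\M\Theta| .
\end{equation}
Given $\Phi=\Phi(y,m)$, a function $\gamma(m)$ with $|\gamma|\le1$, and a symmetric matrix $P$, define
\[
\D(y,m,P)=|P|^2-2\gamma\det P+W(m)-2\,\se(\Phi):P-2\,\partial_y\Phi_1 .
\]

\begin{defn}\label{def}
An \emph{entropy} is a Lipschitz map $\Phi\in C^1(\R^2;\R^2)$ with $\|\se(\Phi)\|\le\sqrt W$. Its \emph{value} is $\Phi_1(m^+)-\Phi_1(m^-)$.

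A \emph{centered entropy} is a map $\Phi\in C^1(\R\times\R^2;\R^2)$, with $\nabla_m\Phi$ bounded and $\Phi(y,m)=\Phi^\pm(m)$ for $\pm y\ge Y$, such that the following hold for some constant $\gamma\in[0,1]$.
\begin{enumerate}
\item[(i)] $\D$ is bounded below, and $\D\ge0$ for $|y|\ge Y$.
\item[(ii)] $\Phi_2^+-\Phi_2^-$ is positive at $m^+$ and negative at $m^-$.
\item[(iii)] Let $m\in C^1([-2Y,2Y];\R^2)$ be such that
\[
G(X)=\int_{-2Y}^{2Y}\Phi_2(y-X,m(y))\,dy
\]
attains its maximum over $[-Y,Y]$ at $X=0$. Then $\int_{-2Y}^{2Y}\D(y,m,P)\,dy\ge0$ for every continuous symmetric $P(y)$ with first column $m'(y)$.
\end{enumerate}
Its \emph{value} is $\Phi_1^+(m^+)-\Phi_1^-(m^-)$.
\end{defn}

Both notions are preserved when $W$ is increased. The first is a form of the pointwise criterion of \cite{IM1,IMos}. Indeed, let $\lambda_1,\lambda_2$ be the eigenvalues of $\se(\Phi)$, with $|\lambda_1|\ge|\lambda_2|$. Put $\gamma=-\lambda_2/\lambda_1$, or $\gamma=0$ if $\lambda_1=0$. In the eigenbasis,
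\[
\se(\Phi):P=\lambda_1(P_{11}-\gamma P_{22}),\qquad|P|^2-2\gamma\det P\ge(P_{11}-\gamma P_{22})^2 .
\]
Hence an entropy satisfies $\D\ge0$ everywhere, for a Borel function $\gamma$.

\begin{prop}\label{cell}
Let $W$ be continuous with polynomial growth, and suppose there is an entropy or a centered entropy with value $K$. Let $\e_k\to0$, and let $m_k\in H^1((-1,1)^2;\R^2)$ converge in $L^2$ to the map $m_\infty$ equal to $m^\pm$ for $\pm x>0$. If $\partial_xq_k-\partial_ts_k\to0$ in $L^2$, then
\[
\liminf_{k\to\infty}\frac12\int_{(-1,1)^2}\Big(\frac1{\e_k}W(m_k)+\e_k|\nabla m_k|^2\Big)\,dx\,dt\ge2K .
\]
\end{prop}

\begin{proof}
We may assume that the energies are bounded and, by density, that the $m_k$ are smooth. We drop the index $k$. Take $\phi_1,\phi_2\in C_c^\infty((-1,1);[0,1])$ with $\phi_1=1$ on $[-\frac12,\frac12]$. Set
\[
f=q_x-s_t,\qquad P=\e\begin{pmatrix}s_x&q_x\\q_x&q_t\end{pmatrix},\qquad\mathcal E=\frac1\e W(m)+\e|\nabla m|^2-2\e\gamma(m)\det\nabla m .
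\]
For any constant $X$, with $y=(x-X)/\e$, the chain rule gives
\begin{equation}\label{ident}
\mathcal E=\frac1\e\D(y,m,P)+2\partial_x\big(\Phi_1(y,m)\big)+2\partial_t\big(\Phi_2(y,m)\big)+O\big(|f|+\e|f||\nabla m|\big).
\end{equation}
The error bound is independent of $X$ and tends to zero in $L^1$.

The determinant is negligible as well. For smooth $\gamma$, the function $\gamma(m)\det\nabla m$ is the Jacobian of $(\int_0^s\gamma(s',q)ds',q)$. Therefore
\[
\Big|\int\phi_1(x)\phi_2(t)\gamma(m)\det\nabla m\Big|\le C\|\gamma\|_\infty\|m\|_{L^2}\|\nabla m\|_{L^2}\le C\|\gamma\|_\infty\e^{-1/2}.
\]
This bounds the total variation of the push-forward of $\phi_1\phi_2\det\nabla m\,dx\,dt$ under $m$, so it also holds for Borel $\gamma$. It thus suffices to show that
\begin{equation}\label{goal}
\liminf\int\phi_1\phi_2\,\mathcal E\ge2K\int\phi_2\,dt,
\end{equation}
and then to let $\phi_2\uparrow1$. For an entropy, \eqref{goal} follows from \eqref{ident} and $\D\ge0$ by integration by parts.

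For a centered entropy, put
\[
G_\e(t,X)=\int\phi_1(x)\,\Phi_2\Big(\frac{x-X}\e,m(x,t)\Big)dx,\qquad g_\e(t)=\max_{|X|\le1/4}G_\e(t,X).
\]
Let $G_\infty(X)=\int_{x>X}\phi_1\Phi_2^+(m_\infty)+\int_{x<X}\phi_1\Phi_2^-(m_\infty)$. Then
\[
\sup_X|G_\e(t,X)-G_\infty(X)|\le C\|m(\cdot,t)-m_\infty\|_{L^1}+C\e .
\]
By (ii), $G_\infty$ has its unique maximum on $[-\frac14,\frac14]$ at $0$. Hence $g_\e$ converges in $L^1$ to a constant. Moreover, outside a set $Z_\e$ of values of $t$ with $|Z_\e|\to0$, every maximizer satisfies $|X|\le\frac18$.

The function $g_\e$ is locally Lipschitz. At a point $t$ of differentiability, $g_\e'(t)=\partial_tG_\e(t,X)$ for every maximizer $X$, because $G_\e(\cdot,X)$ touches $g_\e$ from below. We use \eqref{ident} on the line $\{t=\text{const}\}$ with such an $X$. If $t\notin Z_\e$ and $\e$ is small, then (iii) applies to $y\mapsto m(X+\e y,t)$, and with (i) it gives $\e^{-1}\int\phi_1\D\,dx\ge0$. If $t\in Z_\e$, this integral is at least $-C$ by (i). Consequently
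\[
\int\phi_1\mathcal E\,dx\ge2g_\e'(t)-2\sum_\pm\int_{\pm x>0}\phi_1'\,\Phi_1^\pm(m)\,dx-C\one_{Z_\e}(t)-C\int\big(|f|+\e|f||\nabla m|\big)dx .
\]
Multiplying by $\phi_2$ and integrating in $t$, we obtain \eqref{goal}.
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorems \ref{main1} and \ref{main2}]
Take $z_0$ from Proposition \ref{large} below, and then $p_0$ and $r_*<z_0$ from Proposition \ref{rest}. For $z\le z_0$, Propositions \ref{large} and \ref{iso} give an entropy with value $K(z)$ for the respective potentials. For $z\ge z_0$, the segment $[m^-,m^+]$ misses the ball of radius $r_*$, and Proposition \ref{rest} gives a centered entropy with value $K(z)$ for both.

The rest is the blow-up method of \cite{FM}. Pass to a subsequence realizing the lower limit, which we may assume finite. We may also assume that
\[
\tfrac12\big(\e^{-1}W(u_\e)+\e|\nabla u_\e|^2\big)dx\rightharpoonup\mu,\qquad(\dive u_\e)^2dx\rightharpoonup\mu'
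\]
as measures. Let $x_0\in J_u$ be a point that is not an atom of $\mu'$, and at which the traces are unit vectors with equal normal components. Let $Q_r$ be the closed square of side $2r$ centered at $x_0$ and aligned with $\nu$. Rescaling $Q_r$ to $[-1,1]^2$ replaces $\e$ by $\e/r$, divides the first measure by $r$, and preserves $\int(\dive u_\e)^2$. Since $\mu'(Q_r)\to0$, Proposition \ref{cell} applies to diagonal sequences and yields
\[
\liminf_{r\to0}\frac{\mu(Q_r)}{2r}\ge K(u\cdot\nu).
\]
As $J_u$ is rectifiable, $\mu\ge K(u\cdot\nu)\sh^1$ on the walls. The Modica-Mortola inequality for $|u_\e|$ gives $\mu\ge\frac12K(0)\big|D|u|\big|$. These two measures are mutually singular, so the bounds add. Finally, the divergence term is weakly lower semicontinuous.
\end{proof}

\section{Large jumps: an entropy built from a holomorphic function}\label{sec3}

In this section we construct entropies for small $z$. We first record a way of joining two rigid fields.

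\begin{lemma}\label{rigid}
Let $\Xi_\pm$ be rigid fields with coefficients bounded by $M$. There is a smooth field $\Xi$ on $\{|m|\ge\frac1{10}\}$, equal to $\Xi_\pm$ on the sectors $\{\pm s\ge|q|\}$, with
\[
|\Xi|\le CM|m|,\qquad|\nabla\Xi|\le CM,\qquad\|\se(\Xi)\|\le CM\min(|\rho|,1).
\]
\end{lemma}

\begin{proof}
In polar coordinates $(r,\vartheta)$, associate with a periodic function $\varphi(\vartheta)$ the field
\[
\Xi=-\varphi'e_r+\big(r(\varphi+\varphi'')-\varphi''\big)e_\vartheta .
\]
A direct computation gives $\se(\Xi)=\frac{r-1}r(\varphi+\varphi'')'\,e_\vartheta\otimes e_\vartheta$. The rigid fields correspond to $\varphi\in\mathrm{span}\{1,\cos\vartheta,\sin\vartheta\}$. Interpolate between the two functions $\varphi$ with a fixed partition of unity.
\end{proof}

\begin{prop}\label{large}
There exist $z_0\in(0,\frac1{50}]$ and $c>0$ such that, for all $p\in[1,2)$ and $z\in[0,z_0]$, the potential $W_p$ admits an entropy $\Phi$ with value $K(z)$. With $\beta=p/2$ and $\lambda=1-\beta$, it satisfies
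\begin{equation}\label{room}
\|\se(\Phi)\|\le\big(1-c\lambda\min(\eta^2,1)\big)|\rho|^\beta\quad\text{on }\R^2 .
\end{equation}
On the lens $\{2|\eta|<\rho\}$, the matrix $\se(\Phi)$ has the form \eqref{AB} with
\begin{equation}\label{lens}
A-iB=(\rho+2\lambda z\eta)\,h,\qquad h=\big(b^2-(\zeta-iz)^2\big)^{-\lambda}.
\end{equation}
\end{prop}

\begin{proof}
All constants in this proof are independent of $p$ and $z$. We first work in the unit disk, where the principal branch $h$ is holomorphic. Put $\tau=2\eta/\rho$. From $|b^2-(\zeta-iz)^2|^2=\rho^2+4z\eta\rho+4\eta^2$ we get
\[
\rho|h|=\rho^\beta(1+2z\tau+\tau^2)^{-\lambda/2}.
\]
For $z\le\frac1{10}$ this gives
\begin{align}
\rho|h|&\le(1-\lambda/4)\rho^\beta&&\text{if }|\tau|\ge1,\label{out}\\
|(\rho+2\lambda z\eta)h|=\rho|h|(1+\lambda z\tau)&\le e^{-\lambda\tau^2/5}\rho^\beta&&\text{if }|\tau|\le1.\label{in}
\end{align}
For \eqref{in}, note that the derivative of $z\tau-\frac12\log(1+2z\tau+\tau^2)$ is $-\tau(1-2z^2-z\tau)/(1+2z\tau+\tau^2)$. The term $\eta h$ does not vanish on the unit circle, so it has to be cut off.

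If $h_1,h_2$ are holomorphic, then $\M\,\mathrm{Im}(h_1-\bar\zeta h_2)=h_1''-\bar\zeta h_2''$. Taking $h_1''=h$ and $h_2''=\zeta h$ gives a function $\Theta_0$ with $\M\Theta_0=\rho h$. It is $C^2$ on the closed disk, because $\rho h$ and $\Delta\Theta_0=-4\,\mathrm{Im}\,h_2'$ are continuous there.

Next let $\xi_\pm=\zeta-(\pm b+iz)$, so that $\eta=(\xi_\pm-\bar\xi_\pm)/2i$. Define
\[
\Theta_\pm=\mathrm{Im}\,\frac{h_3-\bar\xi_\pm h_4}{2i},\qquad h_3''=\xi_\pm h,\quad h_4''=h,
\]
where $h_3,h_4$ and their first derivatives vanish at $m^\pm$. Then $\M\Theta_\pm=\eta h$. On $\{\pm s\ge-\frac12\}$ we have $|\nabla^j\Theta_\pm|\le C|\xi_\pm|^{2+\beta-j}$ for $j\le2$. The difference $\Pi=\Theta_+-\Theta_-$ satisfies $\M\Pi=0$, so $[\Pi]$ is rigid, with bounded coefficients.

Fix a cutoff $\chi_1(\tau)$ equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Fix also $\chi_2(s)$ equal to $0$ for $s\le-\frac12$ and to $1$ for $s\ge\frac12$. Set
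\[
\Theta=\Theta_0+2\lambda z\,\chi_1(\tau)\big(\Theta_-+\chi_2\Pi\big).
\]
On $\{|\tau|\le2\}$ we have $|\xi_+\xi_-|\le C\rho$ and $|\nabla^j\tau|\le C\rho^{-j}$. Hence $\Theta$ is $C^2$ on the closed disk, and
\begin{equation}\label{err}
|\M\Theta-\rho h|\le C\lambda z\rho^\beta .
\end{equation}

We extend $\Theta$ by inversion. On the circle its Hessian is a multiple of the identity, so $\Theta_r-\Theta$ is constant there. After adding a constant to $\Theta$, we have $\Theta_r=\Theta$ on the circle. For $|\zeta|>1$ put $\Theta(\zeta)=|\zeta|^2\Theta(\zeta^*)$, where $\zeta^*=1/\bar\zeta$. Then $|\M\Theta(\zeta)|=|\zeta|^{-2}|\M\Theta(\zeta^*)|$, that is,
\begin{equation}\label{kelvin}
\frac{|\M\Theta|}{|\rho|^\beta}(\zeta)=|\zeta|^{-2-2\beta}\,\frac{|\M\Theta|}{|\rho|^\beta}(\zeta^*).
\end{equation}
The gradients agree across the circle, and both Hessians are multiples of the identity there. So the extension is $C^2$. Its Hessian is bounded.

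It remains to remove the effect of $\chi_2$. Apply Lemma \ref{rigid} with $\Xi_+=[\Pi]$ and $\Xi_-=0$. Glue the result to $[\chi_2\Pi]$ by a radial cutoff, using $[\chi_2\Pi]$ for $|m|\le0.8$ and the field of the lemma for $|m|\ge0.9$. Call the outcome $\Xi$. It satisfies $\|\se(\Xi)\|\le C\min(|\rho|,1)$, and it is rigid on each component of $S=\{|m|\ge0.8,\ |q|\le|s|\}$. The part of the lens $\{|\tau|\le1\}$ with $|m|\ge0.8$ lies in $S$, so $\Xi=[\chi_2\Pi]$ on the whole lens. Define
\[
\Phi=[\Theta]-2\lambda z\,\Xi .
\]

On the lens, $\Phi=[\Theta_0+2\lambda z\Theta_-]$, which gives \eqref{lens}. In particular $\partial_s\Phi_1=\rho^\beta$ on $[m^-,m^+]$, so the value is $K(z)$. Inside the disk, \eqref{room} follows from \eqref{out}, \eqref{in} and \eqref{err} when $z_0$ is small.

For $|\zeta|\ge10/9$, \eqref{kelvin} gives $\|\se(\Phi)\|\le0.9\,|\rho|^\beta$ when $z_0$ is small. For $1<|\zeta|\le10/9$ and $\zeta\notin S$, we have $|\tau(\zeta^*)|\ge1$, and \eqref{room} follows from \eqref{out}, \eqref{err} and \eqref{kelvin}. For the remaining $\zeta$, the matrix $\se(\Xi)$ vanishes at both $\zeta$ and $\zeta^*$. Then \eqref{kelvin} transfers \eqref{room} from $\zeta^*$ to $\zeta$, with a smaller $c$, because $|\eta(\zeta)|\le2|\eta(\zeta^*)|+|\zeta|^2-1$.
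\end{proof}

By Proposition \ref{cell}, walls with $|z|\le z_0$ therefore have the one-dimensional cost for every $p\in[1,2)$, with no restriction on the modulus of competitors. The strict inequality in \eqref{room} also leaves room for an isotropic well.

\begin{prop}\label{iso}
Let $p\in[1,2)$, and let $\psi$ be as in Theorem \ref{main2} with $r_*\le z_0$. If $\alpha>0$ is small enough, then for every $z\in[0,z_0]$ the potential $e^{-2\alpha\psi}W_p$ admits an entropy whose value is its one-dimensional cost \eqref{K}.
\end{prop}

The proof is given in the appendix.

\section{The remaining jumps: construction of centered entropies}\label{sec4}

In this section we treat $z\ge z_0$. We do so for a potential that is switched off near the origin, so that the result serves both main theorems.

\begin{prop}\label{rest}
For each $z_0\in(0,1)$ there exist $p_0\in(\frac32,2)$ and $r_*\in(0,z_0)$ with the following property. For all $p\in(p_0,2)$ and $z\in[z_0,1)$, the potential $W_p\one_{\{|m|\ge r_*\}}$ admits a centered entropy with value $K(z)$.
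\end{prop}

It suffices to consider sequences $p_n\uparrow2$, $r_n\to0$ and $z_n\to z_*\in[z_0,1]$, and to construct the centered entropy for $W=W_{p_n}\one_{\{|m|\ge r_n\}}$ when $n$ is large. We usually omit the index $n$. Constants are independent of $n$, and $o(1)$ refers to $n\to\infty$. The cases $z_*<1$ and $z_*=1$ are treated in Sections \ref{mid} and \ref{small}.

Both cases use the one-dimensional profile $s_0$, defined by
\[
s_0'=\rho_0^{p/2},\qquad\rho_0=b^2-s_0^2,\qquad s_0(0)=0 .
\]
It is odd, and equals $\pm b$ for $\pm y\ge Y_0$, where $Y_0<\infty$. With $a_0=p\rho_0^{p-1}$,
\begin{equation}\label{profile}
s_0''=-a_0s_0,\qquad\int s_0'^2\,dy=\int a_0s_0^2\,dy=K(z),\qquad\rho_0\le b^2\,\mathrm{sech}^2(by).
\end{equation}
The last bound follows from $s_0'\ge\rho_0$. We write
\[
v=s-s_0(y),\qquad\delta=\rho-\rho_0(y)=-(2s_0v+v^2+2z\eta+\eta^2).
\]
Given $\varphi\in C_c^\infty(\R)$, we also set
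\begin{equation}\label{gH}
g(s)=\int_0^s\varphi(1-s'^2)\,ds',\qquad H(q)=\int_z^q\varphi(q'^2)\,dq' .
\end{equation}
The matrix $\se((-H,g))$ has zero diagonal. Its off-diagonal entry $\frac12(\varphi(q^2+\rho)-\varphi(q^2))$ vanishes on the unit circle. For linear $\varphi$ this field is, up to a rigid one, the Jin-Kohn entropy rotated by $45^\circ$. We will use the identity $H(-q)=2H(0)-H(q)$.

\subsection{Jumps of intermediate size}\label{mid}

\begin{proof}[Proof of Proposition \ref{rest} when $z_*<1$]
Let $b_*=\sqrt{1-z_*^2}$, $s_*=b_*\tanh(b_*y)$ and $\rho_*=b_*^2-s_*^2=s_*'$. Then $s_0\to s_*$ uniformly, and $Y_0\to\infty$.

\medskip\noindent{\it 1. Choice of parameters.}
Choose $R\to\infty$ so slowly that $R^2r_n\le1$ and $R^{2-p}\to1$. Let $\mathcal G=\{1/R\le|m|\le R\}$. With a fixed cutoff $0\le\chi\le1$, equal to $1$ on $[-1,1]$ and supported in $(-2,2)$, put
\[
\Theta=sq\Big(1-\frac{|m|^2}3\Big)\chi\Big(\frac{\log|m|}{\log R}\Big),
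\]
and let $A,B$ be as in \eqref{AB}. On $\mathcal G$, the field $[\Theta]$ is the Jin-Kohn entropy, and $A=\rho$, $B=0$. Elsewhere on its support, $A-iB=\chi\rho+O(|\rho|/\log R)$.

There are therefore numbers $\theta\to0$ such that
\begin{gather}
A^2\le(1+\theta^2)W,\qquad B^2\le\theta^2W,\label{p1}\\
W-\rho_0^p-a_0\delta\ge(1-\theta^2)\delta^2\quad\text{for }m\in\mathcal G,\label{p2}\\
|s_0'-\rho_0|+|a_0-2s_0'|+|s_0'-\rho_*|\le\theta^2e^{-b_*|y|}.\label{p3}
\end{gather}
Indeed, \eqref{p2} holds because the second derivative of $|\rho|^p$ is at least $2-o(1)$ for $|\rho|\le R^2$. Estimate \eqref{p3} follows from uniform convergence and the decay in \eqref{profile}.

Put $\Lambda=\theta^{-1/4}$ and $Y=Y_0+1$. Let $\mu$ be even and continuous, with $0\le\mu\le e^{-b_*|y|}$, equal to $e^{-b_*|y|}$ for $|y|\le Y_0$ and to zero for $|y|\ge Y$. Let $\kappa(y)=\int_0^y\mu$.

Next fix $\varphi_*\in C_c^\infty(-1,2)$ such that
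\begin{itemize}
\item $\varphi_*\le1$, and $\varphi_*=1$ near $0$ and near $1$;
\item $\{\varphi_*<0\}$ is an interval with right endpoint $z_*^2$, and $\varphi_*'(z_*^2)>0$;
\item $\varphi_*$ is nondecreasing on $[z_*^2,1]$, and $\int_0^{z_*}\varphi_*(q^2)\,dq\le-3$.
\end{itemize}
Use $\varphi=\varphi_*(\cdot-z^2+z_*^2)$ in \eqref{gH}. On $[0,\infty)$, the function $H$ is positive except for a nondegenerate zero at $z$. There it also satisfies $H\le H(0)+1$, and $H(0)\ge2$. Hence $H\ge1$ on $(-\infty,0]$, and
\begin{equation}\label{Hpos}
H(q)\ge c\min(\eta^2,1)\quad\text{for all }q\in\R .
\end{equation}

\medskip\noindent{\it 2. The entropy.}
Define
\[
j=s_0'-\rho_0,\qquad k=(1-\theta)j+\theta s_0',\qquad a=\frac{a_0-2(1-\theta)s_0'}\theta,\qquad\A(y)=\theta z\int_0^ya .
\]
By \eqref{profile}, $k'=-\theta as_0$ and $j'=-(a_0-2s_0')s_0$. By \eqref{p3}, $|a|\le C\mu$ and $a\to2\rho_*$. We take $\gamma=1-\theta$ and
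\begin{align*}
\Phi={}&(1-\theta)[\Theta]+\Big(kv+\int_0^yks_0'-\A\eta,\ \ \A s-(1-\theta)j\eta\Big)\\
&+\theta\Lambda\kappa(y)\big(-H(q),\ g(s)-g'(s_0)s\big).
\end{align*}
The value of $\Phi$ is $\int\big((1-\theta)\rho_0+k\big)s_0'=\int s_0'^2=K(z)$. Since $g'(\pm b)=0$, we have $\Phi_2^+-\Phi_2^-=2\A(Y)s+2\theta\Lambda\kappa(Y)g(s)$. This gives (ii).

\medskip\noindent{\it 3. A pointwise estimate.}
Let $\sigma=P_{11}-P_{22}$ and $T=\varphi(q^2+\rho)-\varphi(q^2)-\varphi(z^2+\rho_0)$. We have
\[
|P|^2-2\gamma\det P=(1-\theta)(\sigma^2+4P_{12}^2)+\theta|P|^2
\]
and $-2k'v+2\A'\eta=-\theta a(\delta+v^2+\eta^2)$. Completing squares, we find
\begin{align*}
\D={}&(1-\theta)\big((\sigma-A-j)^2+4P_{12}^2-4BP_{12}\big)+\theta\big((P_{11}-s_0')^2+2P_{12}^2+P_{22}^2\big)\\
&+\mathcal R-\theta a(v^2+\eta^2)+2\theta\Lambda\big(\mu H-\kappa TP_{12}\big),
\end{align*}
where $\mathcal R=W-(1-\theta)(A+j)^2-\theta s_0'^2-\theta a\delta$.

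Let $N=\delta^2$ for $m\in\mathcal G$, and $N=W/4$ otherwise. Note that $N\ge c|m|^3$ for $|m|\ge2$. We claim that
\begin{gather}
\theta^{-1}(\mathcal R-2B^2)\ge(1-\theta)N-C\mu H,\qquad T^2\le C(N+\mu H),\label{c1}\\
\mu\eta^2\le o(1)(N+\Lambda\mu H),\qquad|a|v^2\le\tfrac12N+C\mu .\label{c2}
\end{gather}

On $\mathcal G$ we have $A+j=s_0'+\delta$, so $\mathcal R=W-\rho_0^p-a_0\delta-(1-\theta)\delta^2$, and \eqref{p2} applies. Also $|T|\le C|\delta|+C\rho_0\min(|\eta|,1)$, because $\varphi(z^2)=0$. With \eqref{Hpos}, this proves \eqref{c1} on $\mathcal G$.

Off $\mathcal G$, we use $(A+j)^2\le(1+\theta/2)A^2+3j^2/\theta$ together with \eqref{p1} and \eqref{p3}. This gives
\[
\theta^{-1}(\mathcal R-2B^2)\ge\tfrac13W-C\mu(1+|m|^2).
\]
For $|m|\ge R$, \eqref{c1} follows from the growth of $W$ and the boundedness of $T$. For $|m|\le1/R$, it follows from $H\ge c$ and $T=-\varphi(z^2+\rho_0)=O(\rho_0)$. Here we used that $\varphi=1$ near $0$ and near $1$.

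The first bound in \eqref{c2} follows from \eqref{Hpos} when $|m|\le\Lambda^{1/4}$, and from the growth of $N$ otherwise. The second also follows from the growth of $N$.

Since $2\Lambda|\kappa TP_{12}|\le\theta^{-1}P_{12}^2+C\theta\Lambda^2T^2$ and $\theta\Lambda^2\to0$, we conclude that
\begin{equation}\label{point}
\theta^{-1}\D\ge(P_{11}-s_0')^2+\theta^{-1}P_{12}^2+(1-o(1))N+\Lambda\mu H-av^2 .
\end{equation}
Together with \eqref{c2}, this proves (i).

\medskip\noindent{\it 4. The inequality on lines.}
Suppose that (iii) fails along a subsequence, for curves $m_n$. By \eqref{point},
\begin{equation}\label{contra}
\int_{-2Y}^{2Y}\Big(v'^2+\theta^{-1}\eta'^2+(1-o(1))N+\Lambda\mu H\Big)dy<\int av^2\,dy .
\end{equation}
By \eqref{c2} the left side is bounded. Hence $d_n^2:=v(0)^2+\int v'^2$ is bounded, and it is positive by \eqref{contra}. Since $v^2\le Cd_n^2(1+|y|)$, the right side of \eqref{contra} is at most $Cd_n^2$. Then \eqref{Hpos} gives $\eta^2\le o(d_n^2)(1+|y|)$.

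Along a subsequence, $d_n\to d\ge0$, and $v/d_n\to\phi$ locally uniformly and weakly in $H^1_{\rm loc}$. On bounded intervals, $m_n$ eventually takes values in $\mathcal G$. Dividing \eqref{contra} by $d_n^2$, we obtain
\begin{equation}\label{limit}
\int_\R\phi'^2+(2s_*\phi+d\phi^2)^2\le\int_\R2\rho_*\phi^2 .
\end{equation}
Moreover $\phi\not\equiv0$. Otherwise \eqref{contra} would give $v(0)^2+\int v'^2=o(d_n^2)$.

To use the centering condition, note that $G'(X)=-\int\partial_y\Phi_2(y,m_n(y+X))\,dy$, and
\begin{equation}\label{dy}
\frac{\partial_y\Phi_2}{\theta\Lambda}=\mu\big(g(s)-g'(s_0)s\big)-\kappa g''(s_0)s_0's+\frac1\Lambda\Big(zas-\frac{1-\theta}\theta j'\eta\Big).
\end{equation}
This is bounded by $C\mu(1+|m|)$, so dominated convergence applies below. Let $\kappa_*$ and $g_*$ be the limits of $\kappa$ and $g$, and put
\[
h=g_*'(s_*)=\varphi_*(z_*^2+\rho_*),\qquad\Gamma(y,s)=\kappa_*(y)\big(g_*(s)-h(y)s\big).
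\]
The function $\kappa_*$ is odd and increasing. The function $h$ is even and nonincreasing in $|y|$, and strictly decreasing for large $|y|$.

\smallskip
Suppose first that $d=0$. By \eqref{limit}, $\phi\in H^1(\R)$ and $\int\phi'^2+(4s_*^2-2\rho_*)\phi^2\le0$. This quadratic form has the positive zero mode $\rho_*$, so $\phi$ is a nonzero multiple of $\rho_*$. Along the profile $(s_0,z)$, the expression \eqref{dy} is odd in $y$ and has integral zero. We subtract this from $G'(0)=0$, divide by $d_n$ and pass to the limit. The result is $\int\kappa_*h'\phi=0$, which contradicts $\int\kappa_*h'\rho_*<0$.

\smallskip
Suppose now that $d>0$, and put $w=s_*+d\phi$. After an integration by parts, \eqref{limit} becomes
\begin{equation}\label{AC}
\int_\R w'^2+(b_*^2-w^2)^2\le\int_\R s_*'^2+\rho_*^2 .
\end{equation}
In particular, $w$ has limits $w_\pm\in\{-b_*,b_*\}$ at $\pm\infty$. The functions $(G-G(0))/(\theta\Lambda)$ converge to a function $G_*\le0$ on $\R$ with
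\[
G_*(0)=0,\qquad G_*'(X)=-\int\Gamma_y(y,w(y+X))\,dy .
\]
As $X\to\pm\infty$, $G_*'(X)\to-2\kappa_*(\infty)g_*(w_\pm)$. Since $G_*\le0$ and $g_*(b_*)>0$, we must have $w_\pm=\pm b_*$. Thus $w$ is a minimizing connection in \eqref{AC}, and so $w=s_*(\cdot+X_0)$. Here $X_0\ne0$, since $\phi\not\equiv0$.

Using $\Gamma(\infty,b_*)=\Gamma(-\infty,-b_*)$, we get
\[
0=G_*'(0)=\int_\R\kappa_*(y)\big(h(y+X_0)-h(y)\big)\rho_*(y+X_0)\,dy .
\]
The right side is odd in $X_0$, so we may assume $X_0>0$. Folding the integral at $-X_0/2$ turns it into
\[
\int_{-X_0/2}^\infty\big(h(y+X_0)-h(y)\big)\big(\kappa_*(y)\rho_*(y+X_0)+\kappa_*(y+X_0)\rho_*(y)\big)\,dy .
\]
In this range $y+X_0>|y|$. The second factor is therefore positive. The first is nonpositive, and negative for large $y$. This contradiction proves (iii).
\end{proof}

\subsection{Small jumps}\label{small}

\begin{proof}[Proof of Proposition \ref{rest} when $z_*=1$]
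Now $b\to0$, and $M_0:=\int a_0\,dy\le Cb^{p-1}\to0$.

\medskip\noindent{\it 1. A Poincar\'e inequality.}
In the variable $\xi=s_0/b$, the equation $-\phi''=\lambda a_0\phi$ on $(-Y_0,Y_0)$ reads
\[
-(1-\xi^2)\phi_{\xi\xi}+p\,\xi\phi_\xi=p\lambda\phi .
\]
The Gegenbauer polynomials form a complete system of Neumann eigenfunctions, with eigenvalues $\lambda_l=l+l(l-1)/p$. Thus $\lambda_1=1$ and $\lambda_2\ge3$. Consequently, every $C^1$ function $\phi$, with even part $\phi_e$, satisfies
\begin{equation}\label{poinc}
\int\big(\phi'^2-a_0\phi^2\big)\ge2\int a_0\phi_e^2-\frac3{M_0}\Big(\int a_0\phi\Big)^2 .
\end{equation}

\medskip\noindent{\it 2. The entropy.}
Choose $\chi\in C_c^\infty((\frac34,3);[0,1])$, equal to $1$ on $[\frac89,2]$, such that
\[
I:=\int_0^1q^2\chi(q^2)\,dq<\frac1{18}.
\]
This is possible because $\frac13\big(1-(8/9)^{3/2}\big)<\frac1{18}$. Put $c_1=\frac1{18}-I$.

Let $r_1>0$ be a small number, fixed below. Choose $\chi_1\in C_c^\infty(0,r_1^2)$ with $\chi_1\ge0$ and $\int_0^1\chi_1(q^2)\,dq=1+I$. Choose a cutoff $0\le\chi_2(m)\le1$ that vanishes near $0$ and equals $1$ for $|m|\ge r_1$. Define $g$ and $H$ by \eqref{gH} with
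\[
\varphi(\xi)=(1+\xi-z^2)\chi(\xi)-\chi_1(\xi).
\]
Put $f(s)=\int_0^s\chi(1-s'^2)\,ds'$ and $\A(y)=z\int_0^ya_0$. We take $\gamma=0$, $Y=Y_0$ and
\[
\Phi=\Big(\frac12\int_0^y(s_0'^2+a_0s_0^2),\,0\Big)+\A\Psi,\qquad\Psi=\big(-H(q),\ \chi_2(m)g(s)-\rho_0(y)f(s)\big).
\]
By \eqref{profile} the value is $K(z)$, and (ii) is clear. The $(1,1)$ entry of $\se(\Psi)$ vanishes, so
\begin{equation}\label{D3}
\D\ge P_{11}^2+W-\A^2|\se(\Psi)|^2+2za_0H-s_0'^2-a_0s_0^2 .
\end{equation}

\medskip\noindent{\it 3. A pointwise estimate.}
Let $\mathcal C=\{|s|\le\frac13,\ \sqrt{8/9}\le q\le\sqrt2\}$. We claim that, for large $n$,
\begin{equation}\label{point3}
\D\ge P_{11}^2-a_0f(s)^2+c_1a_0\one_{\{m\notin\mathcal C\}} .
\end{equation}
In particular, (i) holds.

On $\mathcal C$ we have $f=s$, $H=\eta+z\eta^2+\eta^3/3$ and $|\se(\Psi)|^2=\delta^2/2$. By convexity, $W\ge s_0'^2+a_0\delta+\delta^2/4$ there. Since $\A\to0$, \eqref{D3} gives
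\[
\D\ge P_{11}^2-a_0s^2+a_0\eta^2\big(2z(z+\eta/3)-1\big)\ge P_{11}^2-a_0s^2 .
\]

Off $\mathcal C$ we have $|\se(\Psi)|^2\le C(r_1)(W+\rho_0^2)$, because $(-H,\chi_2g)$ is constant near the origin. Also $s_0'^2+a_0s_0^2+\rho_0^2\le o(1)a_0$. Hence
\[
\D\ge P_{11}^2+\tfrac12W+a_0\big(2H_*(q)-o(1)\big),
\]
where $H_*$ is the uniform limit of $H$. On $[0,1]$ we have $-I\le H_*\le H_*(0)=1$, and so $H_*\ge1$ on $[-1,0]$. A point of the unit circle outside the interior of $\mathcal C$ has $q\le0$ or $|s|\ge\frac13$. Thus $2H_*(q)+f(s)^2\ge2c_1$ at all such points, and also at the origin. This proves \eqref{point3} in a fixed neighborhood of these points. On the rest of $\R^2\setminus\mathcal C$ we have $W\ge c$, while $a_0\to0$ uniformly. The claim follows.

\medskip\noindent{\it 4. The inequality on lines.}
Let $m$ be as in (iii), and put $\phi(y)=f(s(y))$, so that $|\phi'|\le|P_{11}|$. The condition $G'(0)=0$ reads
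\begin{equation}\label{con3}
z\int a_0\,\chi_2(m)g(s)\,dy=\int(\A\rho_0)'\phi\,dy .
\end{equation}
The function $(\A\rho_0)'=za_0\rho_0-2\A s_0s_0'$ is even. It is bounded by $Cb^2a_0$, because $|\A|\le Cb^{p-1}$ and $s_0'\le b^{2-p}a_0$.

Next, let $\hat g(s)=\int_0^s(b^2-s'^2)f'(s')\,ds'$. Then
\[
|\chi_2g-f-\hat g|\le Cr_1\one_{\{m\notin\mathcal C\}}
\]
with $C$ independent of $r_1$, since $\int_0^1\chi_1(1-s^2)\,ds\le Cr_1$. The functions $f$ and $\hat g$ are odd, and $|\hat g'|\le\frac14f'$. Hence the even part of $\hat g(s(y))$ is bounded by $\frac14|\phi_e|$. From \eqref{con3} we now obtain
\[
\Big|\int a_0\phi\Big|\le\Big(\frac14+o(1)\Big)\int a_0|\phi_e|+Cr_1\int a_0\one_{\{m\notin\mathcal C\}} .
\]
By the Cauchy-Schwarz inequality and \eqref{poinc},
\[
\int(\phi'^2-a_0\phi^2)\ge-Cr_1^2\int a_0\one_{\{m\notin\mathcal C\}} .
\]
Fix $r_1$ so that $Cr_1^2\le c_1$. Then \eqref{point3} gives (iii).
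\end{proof}

\section{Appendix}

Here we prove Proposition \ref{iso} by modifying the entropy $\Phi$ of Proposition \ref{large} near the origin. The logarithmic well makes $K$ strictly convex at every small scale. This convexity is of order $\alpha$, and it absorbs the errors, which are of order $\alpha^2$.

\begin{proof}
Constants may depend on $p$ and $\psi$, but not on $\alpha$ or $z$. We first work in the square $\Sigma=\{|s|,|q|\le\frac18\}$, and we write
\[
r=|m|,\quad Q=\sqrt{q^2+z^2},\quad R=\sqrt{s^2+Q^2},\quad\ell(r)=\log\frac1r,\quad n(r)=\alpha\ell(r)^{-1-\alpha}.
\]
The function $\omega=e^{-\alpha\psi(r)}$ is comparable to $\ell^{-\alpha}$. It satisfies $1-\omega\le C\alpha\ell$ and $|\nabla^j\omega|\le Cn(r)r^{-j}$ for $j=1,2$. We repeatedly use that $n$ and the negative powers of $\ell$ are increasing and slowly varying; for instance, $n(r')\le C(r'/r)^{1/8}n(r)$ for $r\le r'$.

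On $\Sigma$, the entries $A_0,B_0$ of $\se(\Phi)$ are given by \eqref{lens}. They are smooth, uniformly in $z$. Moreover $A_0$ is even in $s$, and
\[
A_0\ge\tfrac12,\qquad|\partial_qA_0|\le CQ,\qquad|B_0|\le C|s||\eta| .
\]

\medskip\noindent{\it 1. Convexity.}
Let $k_0(q)=\int(\omega-1)\,ds$, an even function. For $q>0$, the substitution $s=q\tan\vartheta$ gives
\[
k_0'(q)=\int_{-\pi/2}^{\pi/2}(r\omega')\Big(\frac q{\cos\vartheta}\Big)d\vartheta,\qquad k_0''(q)=\frac1q\int_{-\pi/2}^{\pi/2}\big(r(r\omega')'\big)\Big(\frac q{\cos\vartheta}\Big)d\vartheta .
\]
For $r$ below a fixed radius, $r\omega'=n$ and $r(r\omega')'=(1+\alpha)n/\ell$. The angles for which $q/\cos\vartheta$ exceeds that radius have measure at most $Cq$. Hence $k_0\in C^1$, $|k_0'|+|qk_0''|\le Cn(|q|)$, and
\[
k_0''\ge\frac{\pi\,n(|q|)}{|q|\,\ell(|q|)}-C\alpha .
\]
Let $k(q)=\int A_0(\omega-1)\,ds$. Since $|A_0-A_0(0)|\le C(s^2+|q|Q)$, the function $k-A_0(0)k_0$ is $C^1$, with first and second derivatives $O(\alpha)$. It follows that
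\begin{gather}
k(q)-k(z)-k'(z)\eta\ge c\,\frac{n(Q)\eta^2}{Q\,\ell(Q)}-C_1\alpha\eta^2,\label{conv}\\
|k'(q)-k'(z)|\le Cn(Q)|\eta|/Q .\notag
\end{gather}
For the second bound, use the estimate on $k_0''$ when $|\eta|\le z/2$, and the estimate on $k_0'$ otherwise.

\medskip\noindent{\it 2. The diagonal entry.}
Fix an even cutoff $0\le\chi_1(s)\le1$, equal to $1$ for $|s|\le\frac1{32}$ and to $0$ for $|s|\ge\frac1{16}$. Fix a smooth even $\chi_2\ge0$ with integral $1$, supported in $\frac18\le|s|\le\frac14$. Define
\begin{gather*}
F_1=\alpha^{3/2}\,\frac{\omega(r)\,\eta^2}{R^2\ell(R)^2}\,\chi_1(s),\qquad F_2=\frac{D(q)}Q\,\chi_2\Big(\frac sQ\Big),\\
D(q)=k(q)-k(z)-k'(z)\eta+C_1\alpha\eta^2-\int F_1\,ds .
\end{gather*}
We have $\int F_1\,ds\le C\alpha^{1/2}n(Q)\eta^2/(Q\ell(Q))$. So \eqref{conv} gives $D\ge0$ for small $\alpha$. Furthermore $|D'|\le Cn(Q)|\eta|/Q$ and $D\le Cn(Q)\eta^2/Q$. On the support of $F_2$, the quantities $|s|,r,R,Q$ are comparable. In particular $0\le F_1+F_2\le C\alpha\omega$.

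Set $U=A_0(\omega-1)-F_1-F_2$. This function is continuous, even in $s$, and zero for $|s|\ge\frac1{16}$. By construction,
\begin{equation}\label{marg}
\int U\,ds=k(z)+k'(z)\eta-C_1\alpha\eta^2 .
\end{equation}
Differentiating each of its three terms gives
\begin{gather}
|U_s|\le Cn(r)\frac{|s|}{r^2},\qquad|U_q|\le Cn(r)\Big(\frac{|q|}{r^2}+\frac Q{r^{1/2}R^{3/2}}\Big),\label{U1}\\
|U_q(s,q)-U_q(s,z)|\le Cn(R)\frac{|\eta|}{R^2}\qquad\text{if }|\eta|\le R/4 .\label{U2}
\end{gather}
In \eqref{U2} we used that $F_1$ and $F_2$ vanish to second order at $\eta=0$. We also used that the distance to the origin is comparable to $R$ along the segment from $(s,z)$ to $(s,q)$.

\medskip\noindent{\it 3. The off-diagonal entry.}
Put $J(s,q)=\int_0^sU_q(s',q)\,ds'$ and
\[
\Psi=\Big(\int_0^sU(s',q)\,ds',\ \ -\int_z^qU(s,q')\,dq'-\int_0^sJ(s',z)\,ds'\Big).
\]
Then $\se(\Psi)$ has diagonal $(U,-U)$, and its off-diagonal entry $B_1$ is given by
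\[
2B_1=J(s,q)-J(s,z)-\int_z^qU_s(s,q')\,dq' .
\]
By \eqref{U1},
\begin{equation}\label{J}
\Big|\int_0^s|U_q|\,ds'\Big|\le Cn(r),\qquad|J(s,z)|+\int_{-1/8}^{1/8}|U_s|\,dq'\le Cn(|s|).
\end{equation}
Since $n(0+)=0$, these bounds also show that $\Psi\in C^1(\Sigma)$. We claim that
\begin{equation}\label{B1}
|B_1|\le C\alpha\,\frac{\omega(r)|\eta|}{R\,\ell(R)} .
\end{equation}

If $|\eta|\ge R/10$, this follows from \eqref{J}. Otherwise $r$ is comparable to $R$, and we need the bound $Cn(R)|\eta|/R$. The integral of $U_s$ obeys it by \eqref{U1}. For $J(s,q)-J(s,z)$ with $|s|\le Q$, integrate \eqref{U2} from $0$ to $s$. For $|s|\ge Q$, integrate \eqref{U2} from $|s|$ to $\frac18$, and use that $J(\frac18,q)-J(\frac18,z)=-C_1\alpha\eta$ by \eqref{marg}. This proves \eqref{B1}.

The matrix $\se(\Phi+\Psi)$ has the form \eqref{AB} with
\[
A=\omega A_0-F_1-F_2,\qquad B=\omega B_0+B_2,\qquad B_2=B_1+(1-\omega)B_0 .
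\]
The term $B_2$ again satisfies \eqref{B1}. For small $\alpha$ we therefore have
\[
A^2\le\omega^2A_0^2-\tfrac12\omega F_1,\qquad\omega|B_0B_2|\le C\alpha\omega^2\eta^2,\qquad B_2^2\le\tfrac12\omega F_1+C\alpha\omega^2\eta^2 .
\]
By \eqref{room},
\[
A^2+B^2\le\omega^2\big(A_0^2+B_0^2+C\alpha\eta^2\big)\le\omega^2W_p\quad\text{on }\Sigma .
\]
Moreover $A=\omega\sqrt{W_p}$ where $\eta=0$.

\medskip\noindent{\it 4. Extension to the plane.}
By \eqref{marg}, on $\Sigma\cap\{\pm s\ge\frac1{16}\}$ we have $\Psi=\Xi_\pm\mp(\frac12C_1\alpha\eta^2,0)$, where $\Xi_\pm$ are rigid with coefficients $O(\alpha)$. Let $\Xi$ be the field of Lemma \ref{rigid}. Let $\chi_3$ be a radial cutoff, equal to $1$ for $r\le\frac1{10}$ and to $0$ for $r\ge\frac18$. Define
\[
\widehat\Phi=\Phi+\chi_3\Psi+(1-\chi_3)\Xi .
\]
It remains to check the entropy inequality for $r\ge\frac1{10}$, where $\omega=1$.

Where $|\eta|\ge\frac1{50}$, we have $\|\se(\widehat\Phi-\Phi)\|\le C\alpha\min(|\rho|,1)$, and \eqref{room} absorbs this for small $\alpha$. Where $|\eta|\le\frac1{50}$, we have $\widehat\Phi-\Phi=\Xi_\pm\mp\chi_3(\frac12C_1\alpha\eta^2,0)$. The symmetric gradient of this field vanishes outside $\Sigma$. Inside $\Sigma$, its diagonal is $O(\alpha\eta^2)$ and its off-diagonal entry is $O(\alpha|\eta|)$. Since $A_0\ge\frac12$ and $B_0=O(|\eta|)$, it increases $\|\se(\Phi)\|$ by $O(\alpha\eta^2)$, which \eqref{room} again absorbs.

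Thus $\widehat\Phi$ is an entropy for $\omega^2W_p$. Finally, $\partial_s\widehat\Phi_1=\omega\sqrt{W_p}$ on $[m^-,m^+]$, so its value is \eqref{K}.
\end{proof}

\end{document}
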